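\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,left=2.6cm,right=2.6cm,top=2.1cm,bottom=2.2cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\bb}{\mathbf b}
\newcommand{\Test}{{\rm TestF}(X)}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\title{A Short Proof of the Regularity of Invariant Measures\\ under Synthetic Lower Ricci Curvature Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of Suzuki's theorems on the Sobolev regularity, integrability and boundedness of invariant densities on RCD spaces. One differential inequality for a concave power of the heat flow replaces the weighted energy estimates and Moser's iteration. It treats critical and supercritical integrability of the drift at once.
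\end{abstract}

\tableofcontents

\section{Introduction}
An invariant measure of a diffusion solves an elliptic equation in a very weak sense. Let $(X,d,m)$ be a metric measure space with Laplacian $\Delta$, and let $\bb$ be a derivation. A measure $\mu=\rho m$ with $0\le\rho\in L^1(X,m)$ is called {\it invariant} for $\frac12\Delta+\bb$ if
\begin{align}\label{eq:inv}
\int_X\Bigl(\frac12\Delta\phi+\bb(\phi)\Bigr)d\mu=0,\qquad\forall\phi\in\Test.
\end{align}
The regularity problem asks what \eqref{eq:inv} implies for $\rho$. The drift is often assumed to be integrable with respect to $\mu$ rather than $m$, so that the hypothesis itself involves the unknown density.

On $\R^n$, the condition $|\bb|\in L^k(\mu)$ with $k>n$ makes $\rho$ bounded: see Metafune--Pallara--Rhandi \cite{MPR05} and Bogachev--Krylov--R\"ockner \cite{BKR06}, and Bogachev--Popova--Shaposhnikov \cite{BPS19} for $k\le n$. These works use Moser's iteration or Euclidean elliptic $L^p$-theory. Sobolev regularity on the Wiener space goes back to Shigekawa \cite{Shi87}. For non-smooth spaces with the RCD condition, the problem was solved by Suzuki \cite{Suz}, whose main result has two parts. If $\rho$ and $|\bb|\rho$ are square integrable, then $\rho\in W^{1,2}$, with a gradient estimate \cite[Theorem 5.2]{Suz}. On RCD$(K,N)$ spaces with $K>0$ and $N>2$, the single hypothesis $|\bb|\in L^N(\mu)$ gives the same conclusion together with $\rho\in L^q$ for all finite $q$, and $|\bb|\in L^k(\mu)$ with $k>N$ gives $\rho\in L^\infty$ \cite[Theorem 5.4]{Suz}.

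The purpose of this paper is to prove both parts by a simpler argument (Theorems \ref{thm:1} and \ref{thm:2}). Nearly all the work in \cite{Suz} concerns the second part. There one first shows $\sqrt\rho\in W^{1,2}$, then justifies energy estimates for $\rho^{(\alpha+1)/2}$ by separate limiting arguments for $\alpha\ge1$ and $0<\alpha<1$, and finally runs Moser's iteration. The difficulty comes from taking powers of a function which is initially only integrable.

We take powers of the test function instead. Let $\{H_t\}$ be the heat semigroup, let $f$ be bounded above and away from zero, and set
$$F(t)=\int_X\bigl(H_t(f^r)\bigr)^{1/p(t)}d\mu,\qquad p(t)=r+t^\gamma,$$
where $r\ge1$ and $\gamma>0$. The concavity of the power produces a gradient term which absorbs the drift. The resulting bound on $-F'$ can be integrated down to $t=0$ when $kr>N$, and it gives $\int_Xf\,d\mu\le C\|f\|_r$. By duality this contains all the integrability statements, including boundedness, which is the case $r=1$. No iteration, compactness theorem or preliminary regularity of $\rho$ is needed. The only geometric input to the constants is the Sobolev inequality, which is also used in \cite{Suz}.

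The closest earlier argument is that of Bogachev--Kosov--Shaposhnikov \cite[Theorem 2.1]{BKS23}, who obtain integrability of $\rho$ from a differential inequality for $\int H_tf\,d\mu$ and duality. They treat exponentially integrable drifts in a dimension-free setting, and they control $|\nabla H_tf|$ by the reverse Poincar\'e inequality and local hypercontractivity. In our argument the concave power does this job. Time-dependent exponents go back to Gross \cite{Gro75} (see also Davies \cite{Dav89}). Absorbing a first-order term by completing a square is familiar from Wang's proof of his Harnack inequality \cite{Wan97}.

One constant in \cite{Suz} must be corrected. The gradient estimate is printed there as $\|\nabla\rho\|_2\le\||\bb|\rho\|_2$. This is right for the operator $\Delta+\bb$, but for \eqref{eq:inv} the right-hand side needs a factor $2$. We prove the estimate with this optimal factor; see Remark \ref{rem:const} and Example \ref{exa:const}.

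\section{Notation and Preliminary Results}
\subsection{RCD Spaces, Test Functions and Derivations}
As in \cite{Suz}, $(X,d)$ is complete, separable and geodesic, and $m$ is a finite Borel measure of full support. We always assume the RCD$(K,\infty)$ condition for some $K\in\R$; it is implied by RCD$(K,N)$. The norm of $L^q(X,m)$ is written $\|\cdot\|_q$, and $r'$ is the exponent conjugate to $r$.

The Laplacian is the self-adjoint operator on $L^2(X,m)$ with form domain $W^{1,2}(X,d,m)$ given by $\int_Xg\Delta f\,dm=-\int_X\langle\nabla f,\nabla g\rangle dm$. The heat semigroup $H_t=e^{t\Delta/2}$ preserves positivity and constants, and it contracts every $L^q(X,m)$. The test functions are
$$\Test=\bigl\{\phi\in\mathcal D(\Delta)\cap L^\infty(X,m):|\nabla\phi|\in L^\infty(X,m),\ \Delta\phi\in W^{1,2}(X,d,m)\bigr\}.$$
Of a derivation $\bb$ with point-wise norm $|\bb|$, we use only that it is linear and that $|\bb(\phi)|\le|\bb||\nabla\phi|$ $m$-a.e.\ for $\phi\in W^{1,2}(X,d,m)$.

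Three standard facts are used; see \cite[Section 6]{AGS14} and \cite{Gig18} for the first two, and \cite{Pro15} for the third.
\begin{itemize}
\item[(F1)] If $f\in L^\infty(X,m)$ and $t>0$, then $H_tf\in\Test$. If $f\in W^{1,2}(X,d,m)$, then $|\nabla H_tf|^2\le e^{-Kt}H_t(|\nabla f|^2)$ $m$-a.e.
\item[(F2)] If $u\in\Test$ and $\Phi$ is smooth near a compact interval containing the values of $u$, then $\Phi(u)\in\mathcal D(\Delta)$ and
$$\nabla\Phi(u)=\Phi'(u)\nabla u,\qquad\Delta\Phi(u)=\Phi'(u)\Delta u+\Phi''(u)|\nabla u|^2.$$
\item[(F3)] If $(X,d,m)$ is RCD$(K,N)$ with $K>0$ and $2<N<\infty$, then there is $S=S(K,N,m(X))$ with
\begin{align}\label{eq:sob}
\|f\|_{2N/(N-2)}^2\le S\bigl(\|f\|_2^2+\|\nabla f\|_2^2\bigr),\qquad\forall f\in W^{1,2}(X,d,m).
\end{align}
\end{itemize}

\subsection{Ultra-contractivity}
The next lemma is classical. We include Nash's proof \cite{Nas58} to show that it conceals no iteration.

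\begin{lem}\label{lem:nash}
Assume \eqref{eq:sob}. There is a constant $A=A(N,S)\ge1$ such that, for every $f\in L^2(X,m)$,
\begin{align}\label{eq:ultra}
\|H_tf\|_\infty\le At^{-N/2}\|f\|_1,\qquad0<t\le1.
\end{align}
Moreover, $t\mapsto H_tf$ is a $C^1$-map from $(0,\infty)$ to $L^\infty(X,m)$ with derivative $\frac12\Delta H_tf$.
\end{lem}

\begin{proof}
Let $\|f\|_1=1$, and put $w=e^{-t/2}H_tf$ and $y(t)=\|w\|_2^2>0$. Since $\|w\|_1\le1$, the H\"older inequality and \eqref{eq:sob} give
$$y^{1+2/N}\le\|w\|_{2N/(N-2)}^2\|w\|_1^{4/N}\le S\bigl(\|w\|_2^2+\|\nabla w\|_2^2\bigr)=-Sy'.$$
Thus $(y^{-2/N})'\ge2/(NS)$, and $y(t)\le(NS/(2t))^{N/2}$. By symmetry,
$$\|H_{t/2}\|_{2\to\infty}^2=\|H_{t/2}\|_{1\to2}^2\le e^{t/2}(NS/t)^{N/2},$$
and \eqref{eq:ultra} follows from $H_t=H_{t/2}H_{t/2}$. For the last assertion, write $H_tf=H_s(H_{t-s}f)$ for $t>s>0$. The map $t\mapsto H_{t-s}f$ is $C^1$ in $L^2(X,m)$, and $H_s:L^2(X,m)\to L^\infty(X,m)$ is bounded.
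\end{proof}

\section{Regularity of Invariant Measures}
In this section, $\mu=\rho m$ is a solution of \eqref{eq:inv} with $0\le\rho\in L^1(X,m)$ and $|\bb|\in L^1(X,\mu)$. We begin by enlarging the supply of test functions.

\begin{lem}\label{lem:test}
The identity in \eqref{eq:inv} holds for every $\phi\in\mathcal D(\Delta)$ with $\phi,|\nabla\phi|,\Delta\phi\in L^\infty(X,m)$.
\end{lem}

\begin{proof}
By (F1), it holds for $H_\e\phi$. As $\e\to0$, the functions $\Delta(H_\e\phi-\phi)=H_\e\Delta\phi-\Delta\phi$ and $|\nabla(H_\e\phi-\phi)|$ tend to zero in $L^2(X,m)$, hence $m$-a.e.\ along a sequence. They are uniformly bounded, by the contraction property and (F1). Since $1+|\bb|\in L^1(X,\mu)$, dominated convergence applies.
\end{proof}

The first theorem holds for every $K\in\R$, with no restriction on the diameter.

\begin{thm}[cf.\ {\cite[Theorem 5.2]{Suz}}]\label{thm:1}
If $\rho$ and $|\bb|\rho$ belong to $L^2(X,m)$, then $\rho\in W^{1,2}(X,d,m)$ and
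\begin{align}\label{eq:grad}
\|\nabla\rho\|_2\le2\||\bb|\rho\|_2.
\end{align}
\end{thm}

\begin{proof}
Put $M=2\||\bb|\rho\|_2$. For $t>0$ and $f\in L^\infty(X,m)$, equation \eqref{eq:inv} with $\phi=H_{2t}f$ gives
$$-\int_X\rho\,\Delta H_{2t}f\,dm\le M\|\nabla H_{2t}f\|_2.$$
Both sides are continuous in $f\in L^2(X,m)$ by the spectral theorem, so we may take $f=\rho$. Let $\nu$ be the spectral measure of $-\Delta$ at $\rho$, and let $E(t)=\int_0^\infty\lambda e^{-t\lambda}d\nu(\lambda)<\infty$. The inequality becomes $E(t)\le ME(2t)^{1/2}$. As $E(2t)\le E(t)$, we get $E(t)\le M^2$. Letting $t\downarrow0$ yields $\int_0^\infty\lambda\,d\nu(\lambda)\le M^2$, which is the assertion.
\end{proof}

\begin{rem}\label{rem:const}
The test function $H_{2t}\rho$ is the one used in \cite{Suz}; the spectral theorem replaces the gradient estimate and the compactness argument used there. Applying \eqref{eq:grad} to $\bb/2$ gives the constant $1$ for the operator $\Delta+\bb$. This is the operator with which \cite[Section 5]{Suz} actually computes, because the factor $\frac12$ is dropped in the proof of \cite[Lemma 5.1]{Suz}. For $\frac12\Delta+\bb$ the constant $1$ is false, by Example \ref{exa:const}.
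\end{rem}

In finite dimension, nothing beyond $\rho\in L^1(X,m)$ has to be assumed of the density.

\begin{thm}[cf.\ {\cite[Theorem 5.4]{Suz}}]\label{thm:2}
Let $(X,d,m)$ be RCD$(K,N)$ with $K>0$ and $2<N<\infty$, and let $|\bb|\in L^N(X,\mu)$. Then $\rho\in W^{1,2}(X,d,m)\cap L^q(X,m)$ for every $1\le q<\infty$, and
\begin{align}\label{eq:grad2}
\frac12\|\nabla\rho\|_2\le\||\bb|\rho\|_2\le\|\bb\|_{L^N(X,\mu)}\|\rho\|_{\frac N{N-2}+1}^{\frac{N-1}N}<\infty.
\end{align}
If $|\bb|\in L^k(X,\mu)$ for some $k>N$, then $\rho\in L^\infty(X,m)$ as well.
\end{thm}

Both integrability statements are cases of the following estimate.

\begin{prop}\label{prop:key}
Assume \eqref{eq:sob}. Let $2<k<\infty$ and $1\le r<\infty$ satisfy $kr>N$, and let $|\bb|\in L^k(X,\mu)$. Then $\rho\in L^{r'}(X,m)$, and there is $C=C(N,S,k,r)$ such that
$$\|\rho\|_{r'}\le C\int_X\bigl(1+|\bb|^k\bigr)d\mu.$$
\end{prop}

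\begin{proof}
We may assume $\mu\ne0$. Put
$$B=\|\bb\|_{L^k(X,\mu)},\qquad\gamma=\frac12\Bigl(1-\frac N{kr}\Bigr)>0,\qquad p=p(t)=r+t^\gamma.$$
Take $f\in L^\infty(X,m)$ with $\operatorname{ess\,inf}f>0$ and $\|f\|_r=1$. For $0<t\le1$, define
$$u=H_t(f^r),\qquad v=u^{1/p},\qquad F(t)=\int_Xv\,d\mu>0.$$
The function $u$ lies between two positive constants independent of $t$. Hence, by Lemma \ref{lem:nash}, $t\mapsto v$ is $C^1$ in $L^\infty(X,m)$, and $F'=\int_X\partial_tv\,d\mu$. By (F1), (F2) and the boundedness of $\Delta u$, Lemma \ref{lem:test} applies to $v$ for each $t$. Also $F(t)\to\int_Xf\,d\mu$ as $t\downarrow0$, because $v\to f$ boundedly and in $m$-measure.

The chain rule (F2) and $\partial_tu=\frac12\Delta u$ give
$$\partial_tv=\frac12\Delta v+\frac{p-1}2\,\frac{|\nabla v|^2}v-\frac{\dot p}{p^2}\,v\log u,\qquad\dot p=\gamma t^{\gamma-1}.$$
We integrate against $\mu$, use $\int_X\frac12\Delta v\,d\mu=-\int_X\bb(v)\,d\mu$, and complete the square:
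\begin{align}
-F'&\le\int_X\Bigl(|\bb||\nabla v|-\frac{p-1}2\,\frac{|\nabla v|^2}v\Bigr)d\mu+\frac{\dot p}{p^2}\int_Xv\log u\,d\mu\notag\\
&\le\frac1{2(p-1)}\int_X|\bb|^2v\,d\mu+\frac{\dot p}{p^2}\int_Xv\log u\,d\mu.\label{eq:key}
\end{align}
By \eqref{eq:ultra}, $u\le At^{-N/2}$. This bound is at least $1$ and $p\ge r$, so $v^{2/k}\le At^{-N/(kr)}=At^{2\gamma-1}$. The H\"older inequality then gives
$$\int_X|\bb|^2v\,d\mu\le At^{2\gamma-1}\int_X|\bb|^2v^{1-2/k}d\mu\le At^{2\gamma-1}B^2F^{1-2/k}.$$
Since $p-1\ge t^\gamma$ and $0\le\dot p/p^2\le t^{\gamma-1}$, it follows from \eqref{eq:key} that
$$-F'\le a(t)\bigl(B^2F^{1-2/k}+F\bigr),\qquad a(t)=t^{\gamma-1}\bigl(A+\log(At^{-N/2})\bigr).$$
Equivalently, $-\frac d{dt}\log(B^2+F^{2/k})\le\frac2ka(t)$. The function $a$ is integrable on $(0,1)$, and $F(1)\le A\mu(X)$. Integrating, we obtain
$$\int_Xf\,d\mu\le e^{\int_0^1a\,dt}\Bigl(B^2+\bigl(A\mu(X)\bigr)^{2/k}\Bigr)^{k/2}\le C\int_X\bigl(1+|\bb|^k\bigr)d\mu=:M.$$

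Now let $g\ge0$ be bounded. Taking $f=(g+\delta)/\|g+\delta\|_r$ and letting $\delta\downarrow0$, we find $\int_Xg\rho\,dm\le M\|g\|_r$. This means $\|\rho\|_{r'}\le M$: take indicator functions if $r=1$, and $g=(\rho\wedge n)^{r'-1}$ with $n\to\infty$ if $r>1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
By (F3), Proposition \ref{prop:key} is available. With $k=N$ and arbitrary $r>1$, it gives $\rho\in L^q(X,m)$ for all $1<q<\infty$. With a finite $k>N$ and $r=1$, it gives $\rho\in L^\infty(X,m)$. Finally, the H\"older inequality with respect to $\mu$ shows that
$$\||\bb|\rho\|_2^2=\int_X|\bb|^2\rho\,d\mu\le\|\bb\|_{L^N(X,\mu)}^2\Bigl(\int_X\rho^{\frac N{N-2}+1}dm\Bigr)^{\frac{N-2}N}=\|\bb\|_{L^N(X,\mu)}^2\|\rho\|_{\frac N{N-2}+1}^{\frac{2(N-1)}N}<\infty.$$
Theorem \ref{thm:1} now yields $\rho\in W^{1,2}(X,d,m)$ and \eqref{eq:grad2}.
\end{proof}

\begin{rem}
For $2<k<N$, Proposition \ref{prop:key} gives $\rho\in L^q(X,m)$ for all $1\le q<N/(N-k)$. This agrees with the Euclidean range in \cite[Section 4]{BPS19}, which is obtained there by bootstrapping.
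\end{rem}

\section{Examples}
Let $X$ be the round unit sphere of dimension $N\ge3$, an RCD$(N-1,N)$ space. Given $\rho\in W^{1,2}(X,d,m)$ with $\rho\ge1$, set
$$\bb(\phi)=\frac{\langle\nabla\rho,\nabla\phi\rangle}{2\rho},\qquad|\bb|=\frac{|\nabla\rho|}{2\rho}.$$
Then $\mu=\rho m$ satisfies \eqref{eq:inv}, by integration by parts.

\begin{exa}[The constant $2$ is optimal]\label{exa:const}
Take $\rho$ smooth and non-constant. All the hypotheses of Theorems \ref{thm:1} and \ref{thm:2} hold, and $\|\nabla\rho\|_2=2\||\bb|\rho\|_2>0$.
\end{exa}

\begin{exa}[Boundedness fails for $k=N$]
Fix $o\in X$ and take the unbounded function $\rho=\log\bigl(e\pi/d(o,\cdot)\bigr)$. It belongs to $W^{1,2}(X,d,m)$ because $N\ge3$, and in polar coordinates
$$\int_X|\bb|^Nd\mu\le C_N\int_0^\pi\frac{ds}{s\,\bigl(\log(e\pi/s)\bigr)^{N-1}}<\infty.$$
\end{exa}

\end{document}
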